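\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\busy}{\mathsf{busy}}
\newcommand{\lock}{\mathsf{lock}}
\newcommand{\want}{\mathsf{want}}
\newcommand{\open}{\mathsf{open}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\Move}{\mathsf{Move}}
\newcommand{\Keep}{\mathsf{Keep}}
\newcommand{\Release}{\mathsf{Release}}
\newcommand{\Fair}{\mathsf{Fair}}
\newcommand{\Own}{\mathsf{Own}}
\newcommand{\Serve}{\mathsf{Serve}}
\newcommand{\Park}{\mathsf{Park}}
\newcommand{\spec}{\mathcal{S}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}
\title{LTL Reactive Synthesis for Any Number of Clients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Specifications of reactive systems often have a parameter, such as the number of clients of an arbiter or the number of floors of an elevator. We ask whether such a specification is realizable for all values of the parameter, by central and fully informed controllers. In our model, clients occupy the vertices of a connected graph and share a resource that moves along its edges. Each client has its own inputs and outputs, constrained by an LTL assumption and an LTL guarantee. We prove a dichotomy for every infinite class of graphs. If the diameters are unbounded, as for the elevator, the problem is {\sc 2ExpTime}-complete, like LTL synthesis for one client. If they are bounded, as for the arbiter, it is undecidable. We also locate the boundary in the temporal hierarchy: recurrence guarantees, which include those of GR(1), are decidable on every class, whereas persistence guarantees already cause the undecidability. In all the decidable cases, copies of one Mealy machine under a fixed scheduler do as well as arbitrary controllers. This machine can be learned from a set of examples that does not depend on the parameter.
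\end{abstract}

\section{Introduction}

Reactive synthesis turns a formula that says what a system must achieve into a Mealy machine that achieves it. The formula seldom singles out the machine that the designer has in mind, and Balachander, Filiot and Raskin~\cite{BFR} showed how to steer the construction with a few example executions. Their method, like LTL synthesis itself, treats one instance at a time. Yet their two main illustrations, an arbiter for two processes and an elevator for two floors, belong to infinite families, as do many standard benchmarks~\cite{TLSF}. They leave open how to write examples, and how to run synthesis, when the number of floors is a parameter. Behind this lies a more basic question: \emph{can we decide whether such a specification is realizable for all values of its parameter?}

\begin{example}[Mutual exclusion for $n$ clients]\label{ex:me}
Each client has an input $r$, its request, and an output $\busy$, which grants it the critical section. Every client must satisfy $\gamma^{\sf ME}=\square(r\to\lozenge\busy)$, and at most one client may be busy in each round.
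\end{example}

\begin{example}[Elevator with $n$ floors]\label{ex:el}
Each floor has an input $b$, its button, and outputs $\open$ and $\busy$. The latter means that the floor occupies the cabin. Assuming that all floors satisfy $\alpha^{\sf EL}=\square(b\to(b\,\mathsf{W}\,\open))$, all floors must satisfy
\[
\gamma^{\sf EL}=\square(b\to\lozenge\open)\wedge\square(\open\to(\busy\wedge\bigcirc\busy)).
\]
The cabin moves by at most one floor per round, and only the floor at which it stands may be busy. For $n=2$ this is the case study of~\cite{BFR}, written floor by floor and with the initial floor left free.
\end{example}

In both examples, identical clients compete for a resource that moves in a graph. We call this graph the \emph{layout}. It is a clique for the arbiter and a path for the elevator. The layout affects what is realizable.

\begin{example}[The layout matters]\label{ex:catch}
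Let $\gamma=\lozenge(r\wedge\busy)\vee\lozenge\square\neg r$: a client that keeps calling must be served during one of its calls. On a clique, it suffices to serve in each round a calling client that has not been served yet. On a path with at least four vertices, the environment makes an endpoint call exactly when the resource is at distance at least two from it. One of the endpoints then calls infinitely often and is never served in time.
\end{example}

\paragraph{{\bf Contributions}}
We determine, for every infinite class of layouts, whether realizability on all layouts of the class is decidable (Theorem~\ref{thm:main}). The answer depends only on the diameter.
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\toprule
 & recurrence guarantee & arbitrary guarantee\\
\midrule
unbounded diameter & {\sc 2ExpTime}-complete & {\sc 2ExpTime}-complete\\
bounded diameter & {\sc 2ExpTime}-complete & undecidable\\
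\bottomrule
\end{tabular}
\end{center}
The assumption is an arbitrary LTL formula in all four entries.

First, we reduce the three decidable entries to the realizability of one LTL formula of linear size, which speaks about a single client. A solution of this formula, called a \emph{template}, yields a controller for every layout. The content of the reduction is the converse. If there is no template, then no controller of any kind exists for layouts of large diameter (Theorem~\ref{thm:diam}). For recurrence guarantees, none exists for any large layout (Theorem~\ref{thm:rec}). Both proofs give explicit cutoffs.

Second, we prove that the remaining entry is undecidable, already without assumptions and with a persistence guarantee (Theorem~\ref{thm:undec}). In particular, a formula about one client, together with mutual exclusion, suffices for undecidability. This holds although the controller sees everything and the clients share no signal. We also show that shared inputs would make the problem undecidable on every infinite class (Proposition~\ref{prop:shared}).

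Third, we use templates to answer the question of~\cite{BFR} in this model. A parametric example is a finite execution of one client, and one run of the learning algorithm produces controllers for all layouts (Theorem~\ref{thm:hints}).

\paragraph{{\bf Related works}}
Parameterized synthesis was introduced by Jacobs and Bloem~\cite{JB} for token rings, building on the cutoffs of Emerson and Namjoshi~\cite{EN}. There, the solution must consist of identical processes that see only their own signals and pass a token. The problem is undecidable for formulas with two indices, by reduction from distributed synthesis, and it is decidable for one index~\cite{KJB,BJK}. Our one-client formula is a variant of the \emph{hub abstraction} of Khalimov, Jacobs and Bloem~\cite{KJB}, in which the environment plays the rest of the ring, and its soundness is proved in the usual way. A negative answer in that setting excludes only one architecture. We allow all controllers, and our completeness theorems identify cases in which token-based ones lose nothing. Our undecidability result cannot rest on partial information, since each of our instances is an ordinary decidable synthesis problem.

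Central controllers for arbitrarily many agents are studied in population control~\cite{BDGGG}. There the controller sends the same action to all agents, so it cannot serve one client rather than another. For richer parameterized games, there are procedures that learn a solution~\cite{MHLNN} or generalize it from small instances~\cite{MB}. They do not decide the problem considered here.

Our reduction borrows two ideas. The first is that a finite population can suffer only finitely many losses, which underlies~\cite{BDGGG}. The second is Mayr's technique of restarting a counter machine forever, so that some repetition is free of errors~\cite{Mayr}. The new ingredient is a way to enforce the simulation through contention for the resource alone.

\section{Preliminaries on the parametric synthesis problem}

\paragraph{Traces, formulas and automata}
Fix finite sets $I$ and $O$ of input and output propositions. In each round $t=0,1,\dots$, the environment chooses $i\subseteq I$, and then the controller chooses $o\subseteq O$. The resulting infinite word is a \emph{trace}. We describe sets of traces in LTL. Every LTL formula has an equivalent deterministic parity automaton. It is a \emph{recurrence} formula if it has an equivalent deterministic B\"uchi automaton, and a \emph{persistence} formula if it has an equivalent deterministic co-B\"uchi automaton.

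The temporal hierarchy~\cite{MP} has six classes. Four of them (safety, co-safety, obligation, recurrence) are contained in recurrence, and the other two (persistence, reactivity) contain persistence. Conjunctions of safety formulas and of formulas $\square\lozenge p$ or $\square(p\to\lozenge q)$ are recurrence formulas. This covers the guarantees of GR(1)~\cite{GR1}.

\paragraph{Mealy machines and examples}
A Mealy machine \emph{realizes} a formula if all its traces satisfy it. A \emph{Moore machine for the environment} is the dual object: its state determines the input of the round, and the controller's output determines its next state. An \emph{example} is a finite sequence of rounds. We write $L(\TT)$ for the set of examples that the Mealy machine $\TT$ produces. We use the following known results.

\begin{theorem}[\cite{BL,PR,Rosner}]\label{thm:ltl}
Games on finite graphs with $\omega$-regular objectives are determined, and the winner has a finite-memory winning strategy. LTL realizability is {\sc 2ExpTime}-complete. In doubly exponential time, one can compute either a Mealy machine that realizes a given formula, or a Moore machine for the environment all of whose traces violate it.
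\end{theorem}

\begin{theorem}[{\cite[Theorems 3, 4 and 7]{BFR}}]\label{thm:bfr}
Let $E$ be a finite set of examples.
\begin{enumerate}
\item Given $E$ and an LTL formula $\varphi$, algorithm {\sc SynthLearn} returns a Mealy machine $\TT$ that realizes $\varphi$ with $E\subseteq L(\TT)$, or reports that there is none. Its running time is doubly exponential in $|\varphi|$ and polynomial in the size of $E$.
\item Algorithm {\sc SynthSafe}, run with the trivial specification, returns in polynomial time a Mealy machine $\TT$ with $E\subseteq L(\TT)$, if there is one. Every minimal Mealy machine $\TT$ has a set $E_\TT\subseteq L(\TT)$ of polynomial size such that the algorithm returns $\TT$ whenever $E_\TT\subseteq E\subseteq L(\TT)$.
\end{enumerate}
\end{theorem}

\paragraph{The parametric synthesis problem}
We assume that $O$ contains a proposition $\busy$. An output that does not contain it is \emph{quiet}. A \emph{parametric specification} is a pair $(\alpha,\gamma)$ of LTL formulas over $I\cup O$, the \emph{assumption} and the \emph{guarantee}.

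A \emph{layout} is a finite connected undirected graph $G$. Its vertices are called \emph{clients}. Each client $v$ has its own copy of $I\cup O$, and $\alpha_v,\gamma_v$ are the copies of the two formulas. In round $t$, the controller sees the inputs of all clients. It chooses their outputs and a vertex $\pos_t$, the position of the resource. The condition $\Move_G$ says that, for all $t$, the vertices $\pos_t$ and $\pos_{t+1}$ are equal or adjacent, and no client other than $\pos_t$ is busy in round $t$. On a clique, this amounts to mutual exclusion. We say that $(\alpha,\gamma)$ is \emph{realizable on $G$} if some Mealy machine realizes
\[
\spec_G\;=\;\Big(\bigwedge_{v}\alpha_v\Big)\to\Big(\Move_G\wedge\bigwedge_v\gamma_v\Big).
\]
A class $\GG$ of layouts is \emph{infinite} if it contains graphs with arbitrarily many vertices. The \emph{parametric realizability problem for $\GG$} asks whether a given pair $(\alpha,\gamma)$ is realizable on every $G\in\GG$. The controllers for different layouts need not be related in any way.

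\begin{theorem}[dichotomy]\label{thm:main}
Let $\GG$ be an infinite class of layouts.
\begin{enumerate}
\item If the diameters in $\GG$ are unbounded, the parametric realizability problem for $\GG$ is {\sc 2ExpTime}-complete.
\item If they are bounded, the problem is undecidable, even when $\alpha={\sf true}$ and $\gamma$ is a persistence formula.
\item In both cases, the problem is {\sc 2ExpTime}-complete when $\gamma$ is a recurrence formula.
\end{enumerate}
\end{theorem}

The lower bounds in items 1 and 3 are immediate. Given a formula $\varphi$ that does not mention $\busy$, take $\alpha=\neg\varphi$ and $\gamma={\sf false}$. Then $\spec_G$ says that some client satisfies $\varphi$. This is realizable if $\varphi$ is. Otherwise, the environment wins by playing its strategy for $\neg\varphi$ against each client. The rest of the theorem is proved in the next three sections.

\section{Synthesis on layouts of large diameter}

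Our algorithm has two phases. The first synthesizes a machine for one client, which obtains the resource through a lock. The second connects copies of this machine to a scheduler.

\subsection{Phase 1: synthesis of a template}

We give the client a new input $\lock$, meaning that it may use the resource in this round. We also give it a new output $\want$, by which it asks for the lock or asks to keep it. Let
\begin{align*}
\Keep&=\square((\lock\wedge\want)\to\bigcirc\lock), &
\Release&=\square\lozenge\neg(\lock\wedge\want),\\
\Fair&=\square\lozenge(\lock\vee\neg\want), &
\Own&=\square(\busy\to\lock).
\end{align*}
The \emph{contract} of $(\alpha,\gamma)$ is the formula
\[
\Phi(\alpha,\gamma)\;=\;(\alpha\wedge\Keep)\to\big(\Release\wedge(\Fair\to(\gamma\wedge\Own))\big).
\]
A \emph{template} is a Mealy machine that realizes the contract. Note that $\Release$ may not rely on $\Fair$. This prevents circular reasoning between clients.

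\subsection{Phase 2: completion of a template into a controller}

Given a template $\TT$ and a layout $G$, the controller $\TT^G$ runs one copy of $\TT$ per client. The $\lock$ inputs come from a scheduler, which stores the position of the resource and a queue of clients. Initially the position is arbitrary and the queue is empty. In each round, the scheduler applies the first of the following rules that fits.
\begin{enumerate}
\item If a client had $\lock\wedge\want$ in the previous round, it keeps the lock and the resource stays where it is.
\item If the queue is not empty, the resource takes one step along a shortest path to the head of the queue, unless it is already there. If it is now there, the head leaves the queue and gets the lock.
\item Otherwise, the scheduler either does nothing, or moves the resource to a client at distance at most one and gives it the lock. Any fixed policy may be used for this choice, and it may depend on the current inputs.
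\end{enumerate}
At the end of the round, each client with $\want\wedge\neg\lock$ joins the queue, unless it is already in it.

\begin{lemma}[soundness]\label{lem:sound}
For every template $\TT$ and layout $G$, the controller $\TT^G$ realizes $\spec_G$.
\end{lemma}

\begin{proof}
Take a trace in which all clients satisfy $\alpha$. By rule 1 they all satisfy $\Keep$, so by the contract they all satisfy $\Release$. Hence rule 1 never applies forever. While the queue is not empty, the lock is handed only to its head. So every client that joins the queue eventually gets the lock, and all clients satisfy $\Fair$. The contract now gives $\gamma$ and $\Own$ for all of them. The positions form a walk and only $\pos_t$ can have the lock in round $t$, so $\Move_G$ holds.\qed
\end{proof}

\subsection{Completeness of the two-phase algorithm}

A central controller does not announce when it wants to serve a client. On a layout of large diameter, however, it gives this away by moving the resource towards that client.

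\begin{theorem}[completeness for large diameter]\label{thm:diam}
Suppose that $\Phi(\alpha,\gamma)$ is unrealizable. Let $\EE$ be a Moore machine for the environment, with $B$ states, all of whose traces violate it. Then $(\alpha,\gamma)$ is unrealizable on every layout of diameter at least $4B+2$.
\end{theorem}

\begin{proof}
Every trace of $\EE$ satisfies $\alpha$, $\Keep$ and
\begin{equation}\label{eq:neg}
\neg\Release\;\vee\;\big(\Fair\wedge\neg(\gamma\wedge\Own)\big).
\end{equation}
Since $\neg\Release$ implies $\Fair$, every trace of $\EE$ satisfies $\Fair$.

We first show that, in a trace of $\EE$, if $\want$ holds in the rounds $t-B,\dots,t-1$, then $\lock$ holds in round $t$. Suppose not. By $\Keep$, the input $\lock$ is then false in all the rounds $t-B,\dots,t$. Two of these $B+1$ rounds start in the same state of $\EE$. Repeating forever the outputs between them gives a trace of $\EE$ that violates $\Fair$, a contradiction.

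Now let $G$ have diameter at least $4B+2$, and consider any controller. The environment runs one copy of $\EE$ for each client $v$. The copy supplies the inputs of $v$, and its $\lock$ bit is discarded. In round $t$ the copy is fed the real output of $v$, together with $\want$ if and only if $\mathrm{dist}(\pos_t,v)\le B$. All clients satisfy $\alpha$. So it suffices to assume $\Move_G$ and to find a client that violates $\gamma$.

On a shortest path of length $4B+2$, choose three vertices at pairwise distance more than $2B$. In each round, $\want$ holds for at most one of them. So at most one has $\want$ in round $0$, and at most one has $\want$ in all but finitely many rounds. Let $v$ be one that has neither property. Its trace satisfies $\Release$.

It also satisfies $\Own$. Indeed, if $v$ is busy in round $t$, then $\pos_t=v$. The resource started at distance more than $B$ from $v$, so $t>B$. It was within distance $B$ of $v$ in the rounds $t-B,\dots,t-1$. Hence $\want$ held in these rounds, and $\lock$ holds in round $t$. By~\eqref{eq:neg}, the trace of $v$ violates $\gamma$.\qed
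\end{proof}

Thus, if the diameters in $\GG$ are unbounded, $(\alpha,\gamma)$ is realizable on all of $\GG$ if and only if $\Phi(\alpha,\gamma)$ is realizable. The contract has linear size, so Theorem~\ref{thm:ltl} gives item 1 of Theorem~\ref{thm:main}, with a doubly exponential cutoff on the diameter.

\section{Synthesis from recurrence guarantees on arbitrary layouts}

Example~\ref{ex:catch} shows that templates are not complete for cliques: that specification is realizable on all cliques, but by Lemma~\ref{lem:sound} it has no template. We now show that this cannot happen with a recurrence guarantee.

Let $\DD$ be the product of a deterministic parity automaton for $\alpha$ and a deterministic B\"uchi automaton for $\gamma$. Let $Q$ be its set of states, $m=|Q|$, $q_0$ its initial state and $\delta$ its transition function. Let $F\subseteq Q$ be the B\"uchi set. We say that a run, from any state, \emph{satisfies $\alpha$} if it meets the parity condition. This does not depend on any finite prefix of the run.

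\begin{theorem}[completeness for recurrence guarantees]\label{thm:rec}
If $\gamma$ is a recurrence formula and $\Phi(\alpha,\gamma)$ is unrealizable, then $(\alpha,\gamma)$ is unrealizable on every layout with more than $m^2$ vertices.
\end{theorem}

Item 3 of Theorem~\ref{thm:main} follows as before. To prove Theorem~\ref{thm:rec}, we compute the states in which a client can be kept waiting for as long as necessary.

\paragraph{A nested fixpoint}
Consider the game on $\DD$ for one client, with no restriction on $\busy$. Let $N$ be the set of states from which the controller can force a violation of $\alpha$. From any other state, the environment has a strategy that enforces $\alpha$. Every such strategy keeps the run outside $N$.

For $X\subseteq Q$, let $\Serve(X)$ be the set of states from which the controller can force the following: the run $p_0p_1\dots$ violates $\alpha$, or there are $1\le j\le j'$ with $p_j\in F$ and $p_{j'}\in X$. For $Y\subseteq Q$, let $Y_0=Y$ and
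\[
Y_{j+1}=\{q\in Y_j\mid \forall i\,\exists o:\ \delta(q,i,o)\in N,\text{ or $o$ is quiet and }\delta(q,i,o)\in Y_j\}.
\]
This sequence is stable from $j=m$ on, and we put $\Park(Y)=Y_m$. Finally, let
\[
Z_0=Q,\qquad Z_{k+1}=\Park(\Serve(Z_k)),\qquad Z=Z_m .
\]
Both operators are monotone, so the sets $Z_k$ decrease and $Z=\Park(\Serve(Z))$. We have $N\subseteq\Serve(X)$ for all $X$, and the controller can stay in $N$. Hence $N\subseteq Z_k$ for all $k$.

Theorem~\ref{thm:rec} follows from the next two lemmas.

\begin{lemma}
If $q_0\in Z$, then $\Phi(\alpha,\gamma)$ is realizable.
\end{lemma}

\begin{proof}
We describe a winning strategy, which suffices by Theorem~\ref{thm:ltl}. The client starts \emph{parked}, and whenever it is parked its state is in $Z$.

In a round without $\lock$, a parked client outputs $\want$, together with an output given by the definition of $\Park$. Either this output is quiet and the state stays in $Z$, or the state enters $N$. In the second case, the client forces a violation of $\alpha$ from then on.

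In a round with $\lock$, a parked client begins a \emph{service}, in which it follows the strategy given by $Z\subseteq\Serve(Z)$. The service ends in the first round in which the run is in $Z$, having visited $F$ during the service. The client outputs $\want$ in all rounds of the service except the last, and is then parked again.

Take a trace that satisfies $\alpha$ and $\Keep$. Since $\alpha$ holds, the second case above never occurs, and every service ends. By $\Keep$, the client has the lock throughout each service. It is quiet outside services, so $\Own$ holds. $\Release$ holds because services end with $\neg\want$ and rounds outside services have $\neg\lock$. Rounds outside services also have $\want$. So $\Fair$ implies that there are infinitely many services, and then $F$ is visited infinitely often.\qed
\end{proof}

\begin{lemma}\label{lem:crowd}
If $q_0\notin Z$, then $(\alpha,\gamma)$ is unrealizable on every layout with more than $m^2$ vertices.
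\end{lemma}

\begin{proof}
We track the state of $\DD$ for each client, and prove the following by induction on $k$.
\begin{quote}
If all clients are outside $N$, and at least $km+1$ clients are outside $Z_k$, then the environment can force a violation of $\spec_G$.
\end{quote}
The lemma is the case $k=m$, since $q_0\notin Z$ and $N\subseteq Z$. The case $k=0$ is vacuous.

For the step, let $C$ be a set of $(k+1)m+1$ clients outside $Z_{k+1}$, and let $Y=\Serve(Z_k)$. Against clients outside $C$, the environment enforces $\alpha$. Against each client in $C$, it plays in two stages.

\emph{Stage 1} lasts while the client is in $Y$. Its state is then in $Y_j\setminus Y_{j+1}$ for some $j<m$. So there is an input for which every output leads outside $N$ and every quiet output leads outside $Y_j$. The environment plays this input. If the client is busy in such a round, it is removed from $C$, and the environment enforces $\alpha$ against it from then on. Otherwise $j$ decreases or the client leaves $Y$. Thus stage 1 lasts at most $m$ rounds.

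\emph{Stage 2} starts when the client is outside $Y$. By determinacy, the environment has a strategy that enforces $\alpha$ and has the following property: from the next visit to $F$ onwards, the run stays outside $Z_k$. The environment follows this strategy.

All these strategies keep the clients outside $N$. If two clients are ever busy in the same round, $\Move_G$ fails, and the environment wins by enforcing $\alpha$ everywhere. Otherwise, at most $m$ clients are removed from $C$, because all first stages take place in the same $m$ rounds. At least $km+1$ clients therefore reach stage 2.

If one of them never visits $F$ again, it violates $\gamma$. The environment then never changes its strategies again, so all clients satisfy $\alpha$. If all of them visit $F$, there is a round at which they are all outside $Z_k$. At that point the environment switches to the strategy given by the induction hypothesis.\qed
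\end{proof}

\begin{remark}
Having a fixed number $c$ of resources does not change the answer in Theorems~\ref{thm:diam} and~\ref{thm:rec}, only the cutoffs. In the first proof, let $\want$ mean that some resource is within distance $B$, and use $2c+1$ distant vertices. In Lemma~\ref{lem:crowd}, at most $cm$ clients are removed in each step, so $cm^2+1$ clients suffice.
\end{remark}

\section{Undecidability on layouts of bounded diameter}

When the diameter is bounded, the controller can interleave the service of different clients. The exact rounds that one client occupies then matter to the others. We use this effect to simulate a counter machine.

\begin{theorem}[undecidability]\label{thm:undec}
Given $D\ge 1$ and a deterministic two-counter machine $M$, started with empty counters, one can compute a persistence formula $\gamma$ with the following properties.
\begin{enumerate}
\item If $M$ halts, $({\sf true},\gamma)$ is unrealizable on every sufficiently large layout.
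\item If $M$ does not halt, $({\sf true},\gamma)$ is realizable on every layout of diameter at most $D$.
\end{enumerate}
\end{theorem}

The halting problem for these machines is undecidable~\cite{Minsky}, so this proves item 2 of Theorem~\ref{thm:main}. Each single layout is decidable. Hence parametric realizability for cliques is $\Pi^0_1$-complete, and it has no computable cutoff.

\subsection{Pebble programs}

A \emph{pebble program} has finitely many locations and four \emph{places} $0,1,2,3$. A configuration consists of a location and a number of pebbles at each place. A \emph{rule} is a tuple $(s,\,p\to p',\,K,\,s')$ with $K\subseteq\{1,2,3\}$. It is enabled at location $s$ if place $p$ is not empty and all places in $K$ are empty. It moves one pebble from $p$ to $p'$ and goes to location $s'$. A configuration is \emph{initial} if it has the initial location $s_0$ and all its pebbles are at place $0$.

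\begin{lemma}\label{lem:pebble}
From $M$ one can compute a pebble program with the following properties. If $M$ halts, every initial configuration with sufficiently many pebbles has an infinite computation. If $M$ does not halt, no configuration has an infinite computation.
\end{lemma}

\begin{proof}
Places $1$ and $2$ hold the counters, and place $3$ counts steps. The program has the locations of $M$, among them $s_0$ and the halting location $h$. It also has a copy $\hat s$ of each location $s$. The rules are:
\begin{itemize}
\item $(s,0\to c,\emptyset,\hat s')$, if at $s$ the machine increments $c$ and goes to $s'$;
\item $(s,0\to 0,\{c\},\hat s')$ and $(s,c\to 0,\emptyset,\hat s'')$, if at $s$ the machine goes to $s'$ when $c$ is zero, and otherwise decrements $c$ and goes to $s''$;
\item $(\hat s,0\to 3,\emptyset,s)$, for every $s$;
\item $(h,c\to 0,\emptyset,h)$ for $c=1,2,3$, and $(h,0\to 0,\{1,2,3\},s_0)$.
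\end{itemize}
If $M$ halts and there are enough pebbles, the program simulates $M$, returns to the initial configuration, and repeats this forever.

Suppose that $M$ does not halt and that some computation is infinite. If it visits $h$, it later reaches an initial configuration. From there it follows $M$ and never visits $h$ again. So it eventually avoids $h$. From then on, every second step adds a pebble to place $3$ and no step removes one. This is impossible with finitely many pebbles.\qed
\end{proof}

\subsection{The specification of one client}

Most clients will act as pebbles, and one client at a time, a \emph{leader}, will hold the location. No client can check what the others are told, so the environment could give them inconsistent instructions. We punish this as follows. The action of a pebble \emph{exposes} certain rounds, and a pebble that gets the resource in an exposed round leaves the simulation for good. The leader must occupy exactly those rounds that the current rule entitles pebbles to expose. An inconsistency thus costs the environment a client, and it can afford this only finitely often.

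We describe a deterministic automaton that reads the trace of one client. A client is in one of the following conditions:
\begin{itemize}
\item a \emph{pebble} at some place;
\item a \emph{waiting leader};
\item a \emph{running leader} at some location, with a flag saying whether it has \emph{claimed};
\item \emph{retired} or \emph{failed}, both of which are permanent.
\end{itemize}
The first input decides whether the client starts as a waiting leader or as a pebble at place $0$. Whenever the automaton reads a choice, every letter encodes some admissible choice. Let
\[
S=\{\rho\}\cup\{1,2,3\}\cup\{(p,p',b)\mid p,p'\in\{0,1,2,3\},\ b\in\{0,1\}\}.
\]
Time is divided into \emph{frames} of equal length. A frame starts with three preparatory rounds. These are followed by one \emph{slot} for each element of $S$, in a fixed order, and by a last slot $\star$. Each slot is a single round, preceded by $D$ rounds that the automaton ignores. In a slot, the automaton reads only $\busy$.

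\begin{description}
\item[Round 1.] The output of a waiting leader says whether it starts. If it does, it is now running at $s_0$ and has not claimed.
\item[Round 2.] The input of a pebble at place $p$ says whether it \emph{stays}, \emph{resets}, or \emph{moves} to a place $p'$. The output of a moving pebble is a \emph{mark} $b\in\{0,1\}$. A pebble that resets exposes slot $\rho$ only. Any other pebble exposes slot $p$ if $p\ne0$. A moving pebble also exposes slot $(p,p',b)$.
\item[Round 3.] The input of a running leader at $s$ is an order. It is either \emph{close}, or a rule $(s,p\to p',K,s')$ together with a bit $b$. If the leader has claimed, every input means \emph{close}. A closing leader \emph{covers} slot $\rho$ only. Otherwise the leader covers slot $(p,p',b)$ and the slots in $\{1,2,3\}\setminus K$.
\item[Slots in $S$.] A leader that is not busy in a slot that it covers fails. A pebble that is busy in a slot that it exposes retires.
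\item[Slot $\star$.] The clients that have not retired or failed are now updated. A moving pebble goes to $p'$ if it is busy in $\star$, and otherwise becomes a waiting leader. A pebble that resets goes to place $0$. A closing leader becomes a pebble at place $0$. Any other running leader goes to $s'$, and it has claimed if it is busy in $\star$. The other clients are unchanged.
\end{description}

The automaton accepts if, from some round on, the client is always a pebble or retired. This is a co-B\"uchi condition.

To obtain a formula, we add output propositions that name a state of the automaton. The formula $\gamma$ says that the named states form the run of the automaton, and that they are accepting from some point on. The first part is a safety formula, so $\gamma$ is a persistence formula. The automaton is deterministic, so the controller can always name the right state. The added outputs therefore do not affect realizability.

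\subsection{Correctness of the reduction}

\begin{proof}[of Theorem~\ref{thm:undec}, item 1]
Let $M$ halt. Consider a layout with $n$ clients, where $n$ is so large that the initial configuration with $n-1$ pebbles has an infinite computation $\pi$. Suppose that a controller realizes the specification. Then it never makes two clients busy in the same round, and it never lets a leader fail.

The environment makes one client a leader and all the others pebbles. It ensures that no client retires, and that each frame begins in one of three situations.
\begin{enumerate}
\item[(A)] There is one leader, it is waiting, and all pebbles are at place $0$.
\item[(B)] There is one leader, it is running and has not claimed. Its location and the numbers of pebbles form a configuration of $\pi$.
\item[(C)] There are two leaders, one running and one waiting.
\end{enumerate}

In (A), if the leader does not start, all pebbles stay. Nothing is exposed, and the next frame begins in (A). If the leader starts, we are in (B), at the beginning of $\pi$.

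In (B), let $(s,p\to p',K,s')$ be the next rule of $\pi$. The environment moves one pebble from $p$ to $p'$, lets the others stay, and observes the mark $b$. It gives the leader this rule and the bit $b$. The places in $K$ are empty, so every exposed slot is covered. The leader is busy in all these slots, so no pebble retires. If the moving pebble is busy in $\star$, the leader is not, and the next frame begins in (B). Otherwise the pebble becomes a waiting leader, and the next frame begins in (C).

In (C), the environment resets all pebbles and orders every running leader to close. The controller cannot have started the second leader, since both would then have to be busy in slot $\rho$. The only exposed slot is $\rho$, and it is covered. The closing leader becomes a pebble, and the next frame begins in (A).

Every frame thus has a leader. So some client is a leader in infinitely many frames and violates $\gamma$, a contradiction.\qed
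\end{proof}

\begin{proof}[of Theorem~\ref{thm:undec}, item 2]
Suppose that $M$ does not halt. The controller plays each frame as follows.
\begin{itemize}
\item In round 1, if no leader is running, it starts one waiting leader, if there is any.
\item In round 2, it marks one moving pebble with $0$ and all the others with $1$.
\item It gives a slot of $S$ to the running leader if that leader covers it. Otherwise it gives the slot to a pebble that exposes it and has not yet retired, if there is one.
\item It gives slot $\star$ to a moving pebble that has not retired, if there is one. Otherwise it gives the slot to the running leader, if there is one.
\end{itemize}
No client is busy at any other time. The whole allocation is known after round 3, and each slot is preceded by $D$ free rounds. So the resource can reach each client in time, and $\Move_G$ holds. At most one leader runs at a time, so no leader fails.

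There are finitely many clients, so from some frame on nobody retires. Call these frames \emph{late}. In a late frame, every exposed slot is covered, since the controller would otherwise retire a pebble. At most one slot of the form $(p,p',b)$ is covered. If several pebbles moved, both marks would occur and two such slots would be exposed. So at most one pebble moves, and it gets slot $\star$. Consequently, no pebble becomes a leader in a late frame.

Suppose that some leader runs forever. Then it never closes, so it never claims. Hence every late frame of its run has a moving pebble. Let $(s,p\to p',K,s')$ be the rule of such a frame. All exposed slots are covered, which has three consequences:
\begin{itemize}
\item the moving pebble goes from $p$ to $p'$;
\item no pebble resets, since $\rho$ is not covered;
\item no pebble is at a place in $K$, since it would expose that place.
\end{itemize}
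No other leader runs, so no new pebble appears. The location of the leader and the numbers of pebbles therefore form an infinite computation of the pebble program. This contradicts Lemma~\ref{lem:pebble}.

So every run ends, and its leader becomes a pebble. The controller keeps starting waiting leaders, and no new ones appear in late frames. Eventually there is no leader left, and all clients satisfy $\gamma$.\qed
\end{proof}

\begin{remark}
The place of the quantifier over clients is decisive. A parametric GR(1) specification $(\forall v\,\alpha_v)\to(\forall v\,\gamma_v)$ is decidable on every class, by Theorem~\ref{thm:rec}. Our formula $\gamma$ has the form $\sigma\wedge(\square\lozenge p\to{\sf false})$, with $\sigma$ a safety formula. So one liveness assumption \emph{inside} the quantifier makes the problem undecidable for arbiters.
\end{remark}

\subsection{Shared inputs}

Our model has no signal that is common to all clients. Without this restriction, both positive results fail.

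\begin{proposition}\label{prop:shared}
If $\alpha$ and $\gamma$ may also mention inputs that have the same value for all clients, parametric realizability is undecidable for every infinite class of layouts. This holds even if $\alpha$ is a safety formula and $\gamma$ is a co-safety formula.
\end{proposition}

\begin{proof}
We use the program of Lemma~\ref{lem:pebble}. All clients are pebbles, initially at place $0$, and frames have three rounds. In round 1, the shared input is a rule $(s,p\to p',K,s')$. A private input tells each client whether it moves, and the client outputs a mark. In round 2, the shared input is a bit, and a busy client outputs a proposal, \emph{go} or \emph{stop}. In round 3, the shared input is a verdict: \emph{go}, \emph{stop} or \emph{void}. The inputs also name the round within the frame and the place of the client.

The assumption says that these names are correct, that the rules form a path from $s_0$, and that the client is not at a place in $K$ when the frame begins. It says that a moving client goes from $p$ to $p'$ and that its mark equals the shared bit. Finally, if the client is busy in round 2, the verdict must be its proposal or \emph{void}. The guarantee says that some verdict differs from \emph{go}, and that the first such verdict is either \emph{void}, or \emph{stop} in a frame in which the client does not move.

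If $M$ halts and the layout is large, the environment follows an infinite computation. It moves one pebble per frame and copies its mark. Its verdict is the proposal if exactly one client is busy in round 2, \emph{stop} if none is, and \emph{void} if several are. All clients satisfy $\alpha$. If all verdicts are \emph{go}, then $\gamma$ fails. Otherwise, consider the first other verdict. If it is \emph{void}, then $\Move_G$ fails. If it is \emph{stop}, the moving client violates $\gamma$.

If $M$ does not halt, the controller marks the moving clients as before. It keeps the resource at one client, which is busy in every round 2 and proposes \emph{go} exactly when some client moves. Suppose that all clients satisfy $\alpha$. As long as each frame has a moving client, it has exactly one, and the frames form a computation. So some frame has no moving client. The first verdict other than \emph{go} is then \emph{void}, or it is \emph{stop} in the first such frame. All clients satisfy $\gamma$.\qed
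\end{proof}

\section{Synthesis from parametric examples and case study}

A \emph{parametric example} is an example over the inputs $I\cup\{\lock\}$ and the outputs $O\cup\{\want\}$. It describes what one client should do, depending on when the resource is available to it. If it belongs to $L(\TT)$, then for every layout $G$, every client of $\TT^G$ that receives its inputs produces its outputs.

\begin{theorem}[synthesis with parametric hints]\label{thm:hints}
There is an algorithm that takes $(\alpha,\gamma)$ and a finite set $E$ of parametric examples, and has the following properties.
\begin{enumerate}
\item It returns a template $\TT$ with $E\subseteq L(\TT)$ if there is one, and fails otherwise. The controller $\TT^G$ realizes $\spec_G$ for every layout $G$.
\item Its running time is doubly exponential in $|\alpha|+|\gamma|$ and polynomial in the size of $E$.
\item Every minimal template $\TT$ has a set $E_\TT$, of size polynomial in the size of $\TT$, such that the algorithm returns $\TT$ whenever $E_\TT\subseteq E\subseteq L(\TT)$.
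\item In cases 1 and 3 of Theorem~\ref{thm:main}, it fails on $E=\emptyset$ only if some layout of $\GG$ has no controller at all.
\end{enumerate}
\end{theorem}

\begin{proof}
Run the learner of Theorem~\ref{thm:bfr}(2) on $E$. If it returns a machine that realizes $\Phi(\alpha,\gamma)$, return that machine. This test is LTL model checking, which is polynomial in the machine and exponential in the formula. Otherwise, run {\sc SynthLearn} on $\Phi(\alpha,\gamma)$ and $E$. Items 1 to 3 follow from Theorem~\ref{thm:bfr} and Lemma~\ref{lem:sound}. Item 4 follows from Theorems~\ref{thm:diam} and~\ref{thm:rec}.\qed
\end{proof}

\paragraph{Mutual exclusion}
Example~\ref{ex:me} has a template with two states, \emph{idle} and \emph{pending}. If the client is idle and $r$ is false, it outputs nothing and stays idle. In all other cases it needs the resource. With the lock, it outputs $\busy$ and becomes idle. Without the lock, it outputs $\want$ and becomes pending. A request that is never served leaves the client with $\want\wedge\neg\lock$ forever, which contradicts $\Fair$.

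Eight examples identify this template. Each starts with no input or with the input $\{r\}$, continues with one of the four possible inputs, and ends with the input $\{\lock\}$. The last round reveals the state reached, so state merging has no choice.

In rule 3 of the scheduler, give the lock to the first requesting client. On the clique with $n$ vertices, the resulting controller grants an uncontested request at once, serves the other requests in order of arrival, and makes no unsolicited grant. As a flat Mealy machine it needs at least $2^{n-1}$ states, since any subset of $n-1$ of the clients can be pending. The same eight examples serve for every $n$.

\paragraph{Elevator}
Example~\ref{ex:el} also has a template with two states, \emph{idle} and \emph{closing}. When idle, the floor outputs $\want$ exactly when $b$ holds. If it also has the lock, it additionally outputs $\open$ and $\busy$, and goes to \emph{closing}. There it outputs $\busy$ alone and returns to \emph{idle}. By $\Keep$, it still has the lock in that round. By $\alpha^{\sf EL}$, an unserved button stays pressed, so $\Fair$ ensures that it is served.

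If rule 3 does nothing, the cabin moves only towards a floor that has called it. This is the behaviour that the hints in~\cite{BFR} were written to obtain for two floors. Here it holds for every number of floors.

\section{Conclusion}

For identical clients that share a moving resource, parametric LTL synthesis is decidable exactly on the infinite classes of layouts whose diameter is unbounded. On the other classes, the boundary in the temporal hierarchy runs between recurrence and persistence guarantees. In all the decidable cases, the parameter has no cost in complexity. One formula about one client decides all instances, and one set of examples guides all of them.

The model has limits. A client can require the presence of the resource, but it cannot forbid the resource to pass by. Our results also say nothing about guarantees that relate two clients in other ways than through the resource. Proposition~\ref{prop:shared} shows that shared inputs cannot be added freely, and it would be useful to find restricted forms of them that keep the problem decidable. Finally, we have not implemented the algorithm, although the contract can be given unchanged to an existing LTL synthesis tool.

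\end{document}
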